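\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{procedure}{Procedure}
\newtheorem{Rule}{Rule}
\newtheorem{example}{Example}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Rab}{\mathsf{Rab}}
\newcommand{\Par}{\mathsf{Par}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\must}{must}
\DeclareMathOperator{\may}{may}

\title{How Many States Does Streett Determinization Need?}
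\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Determinization and complementation of Streett automata with $n$ states both have state complexity $2^{\Theta(n^2\lg n)}$. The best known determinization constructions use $(n/e)^{n^2+O(n)}$ states, and this bound has been claimed to be optimal. In this paper we show that it is not. The state complexity of determinization into Rabin automata, and also of complementation, is $\big((1+o(1))\,n/(e\ln n)\big)^{n^2}$. When the number $k$ of Streett pairs satisfies $n\le k=o(n^{3/2})$, it is $\big((1+o(1))\,n/e\big)^{n^2/2}$, essentially the square root of the previous bound. For determinization into parity automata it is $(n/\sqrt e)^{n^2\pm O(n)}$, where the previous upper bound was $n^{(3+o(1))n^2}$. All upper bounds come from one tree construction. For every individual Streett condition, this construction is optimal up to a factor $2^{O(n\lg n)}$ and one additional state in the input automaton.
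\end{abstract}

\section{Introduction}
\label{sec:introduction}

Streett automata describe the infinite behaviors of reactive systems under strong fairness. Checking inclusion in the language of such an automaton calls for complementation, and using it in a game calls for determinization. The cost of either operation is measured by the number of states of the output, as a function of the state size $n$ and the index size $k$ of the input.

Cai and Zhang~\cite{CZ12} proved that the two operations have the same cost at the granularity of $2^{\Theta(\cdot)}$. That granularity does not distinguish a bound from its square. It leaves open how far the known constructions are from optimal, and whether nondeterminism gives complementation a polynomial advantage. In this paper we give a smaller construction and prove matching lower bounds (Theorem~\ref{thm:worst}). With unrestricted index size, the state complexity is
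\[
\Big((1+o(1))\frac{n}{e\ln n}\Big)^{n^2}
\]
both for determinization into Rabin automata and for complementation. For determinization into parity automata it is $(n/\sqrt e)^{n^2\pm O(n)}$. We also determine the complexity up to a factor $2^{o(n^2)}$ for all $k=o(n^{3/2})$ in the first two problems, and for all $k$ in the third.

\paragraph{Related Work.}
Safra introduced his trees for B\"uchi determinization~\cite{Saf88} and then extended them to Streett automata, with $2^{O(nk\lg nk)}$ states~\cite{Saf92}. Piterman~\cite{Pit07} obtained parity automata at the same asymptotic cost. For B\"uchi and parity inputs, sharp bounds are due to Schewe~\cite{Sch09}, Colcombet and Zdanowski~\cite{CoZ09}, and Schewe and Varghese~\cite{SV14}.

Cai and Zhang showed that Streett complementation has state complexity $2^{\Theta(n\lg n+nk\lg k)}$ for $k=O(n)$ and $2^{\Theta(n^2\lg n)}$ for $k=\omega(n)$~\cite{CZlow,CZup}. In~\cite{CZ12} they achieved the same orders for determinization, with at most $2^{12n}(0.37n)^{n^2+8n}$ states and $O(n^2)$ Rabin pairs for every $k$. They left optimal determinization into parity automata as future work.

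The best bounds we know of are those of Tian, Wang and Duan~\cite{TWD20}, whose outputs carry acceptance on transitions. Their Rabin automata have exponentially many pairs, and have $n^{5n}k^{nk}$ states for $k=O(n)$ and $n^{5n}(n!)^n$ states for $k=\omega(n)$. Their parity automata have $3(n(k+1)-1)!\,n!\,k^{nk}$ and $3(n(n+1)-1)!\,(n!)^{n+1}$ states, respectively, with stated lower bounds $2^{\Omega(nk\lg nk)}$ and $2^{\Omega(n^2\lg n)}$. They also state that their two Rabin bounds are lower bounds. Our upper bounds hold in the same input model and are smaller for all large $n$, so that last statement cannot hold as written. We use no result of~\cite{TWD20}.

Our main tool is the Zielonka tree of an acceptance condition~\cite{Zie98,DJW97}. It yields minimal parity automata for Muller languages~\cite{CCF21}, and it has recently been used to organize rankings in games~\cite{HJP26}. A Muller condition on $n$ elements can have a Zielonka tree with $n!$ leaves~\cite{CM24}. We show that a Streett condition always has far fewer.

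\paragraph{Our Approaches.}
The upper bounds rest on two ideas. The first is to label the nodes of a Safra tree with sets of states taken from the Zielonka tree, in place of sets of indices. The increasing trees of sets of~\cite{CZup,CZ12} exploit the redundancy among fulfilling sets, so that every level excludes at least one new state. The Zielonka tree accounts for enabling and fulfilling sets together. Every level then excludes at least two new states, and the exclusion of one of them is forced. The LYM inequality turns this into a saving of about $(\ln n)^n$ for each of the $n$ states. The second idea is to count the age orders needed for parity acceptance as interleavings of $n$ paths, rather than as arbitrary permutations.

The lower bounds use the fooling scheme of Michel~\cite{Mic88,Lod99}, applied to nested obligations as in~\cite{CZlow}, and the argument for the minimality of Zielonka tree automata~\cite{CCF21}. In~\cite{CZlow}, the states that carry runs are distinct from those that form the Streett pairs, which loses a constant factor in the exponent. We let each state play both roles, with the help of one spare state.

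\paragraph{Paper Organization.}
Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:zielonka} describes Zielonka trees of Streett conditions and defines the two quantities that govern our bounds. Section~\ref{sec:construction} gives the construction and proves it correct. Section~\ref{sec:complexity} proves the upper and lower bounds and evaluates them in the worst case. Section~\ref{sec:conclusion} summarizes the results and lists what remains open.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Basic Notations.}
The set of integers from $i$ to $j$ is written $[i..j]$, and the length of a sequence $c$ is $|c|$. The letters $n\ge2$ and $k\ge1$ denote state size and index size. We put
\[
I=[1..k],\qquad h=\min(k,\lfloor n/2\rfloor),\qquad N=n(h+1).
\]
Note that $h+1\le n$. The multinomial coefficient $(d_1+\dots+d_m)!/(d_1!\cdots d_m!)$ is written $\mult(d_1,\dots,d_m)$. It is nondecreasing in each argument and is at most $m^{d_1+\dots+d_m}$. From $(j/e)^j\le j!\le ej(j/e)^j$ we get
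\begin{equation}
\label{eq:mult}
\frac{(jd)!}{(j!)^d}\ \ge\ \frac{d^{jd}}{(ej)^d}\qquad(j,d\ge1).
\end{equation}
The \emph{LYM inequality}~\cite{Lub66} states that if no member of a family $\mathcal R$ of subsets of an $m$-element set contains another, then $\sum_{R\in\mathcal R}\binom{m}{|R|}^{-1}\le1$.

\paragraph{Automata and Runs.}
An automaton $\calA=\langle Q,Q_0,\Sigma,\Delta,\calF\rangle$ has a finite state set $Q$, initial states $Q_0$, a finite alphabet $\Sigma$, transitions $\Delta\subseteq Q\times\Sigma\times Q$, and an acceptance condition $\calF$. We write $\Delta(S,\sigma)$ for the set of $\sigma$-successors of states in $S$. For an infinite run $\varrho$, the set of states it visits infinitely often is $\Inf(\varrho)$. The language $\scrL(\calA)$ consists of the infinite words on which some run from $Q_0$ satisfies $\calF$. A deterministic automaton has one initial state and exactly one successor for each state and letter.

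\paragraph{Acceptance Conditions and Types.}
All conditions in this paper are placed on states. Let $G,B:I\to2^Q$. A set $X\subseteq Q$ \emph{violates} the pair $\langle G(i),B(i)\rangle$ if $X\cap G(i)\ne\emptyset$ and $X\cap B(i)=\emptyset$.
\begin{itemize}
\item \emph{Streett}, $\langle G,B\rangle_I$: $\Inf(\varrho)$ violates no pair.
\item \emph{Rabin}, $[G,B]_I$: $\Inf(\varrho)$ violates some pair.
\item \emph{B\"uchi}: $\Inf(\varrho)$ meets a given set. This is a Streett condition with one pair.
\item \emph{Parity}: states have integer priorities, and the least priority in $\Inf(\varrho)$ is even.
\end{itemize}
Pairs with the same $B(i)$ can be merged, so $k\le 2^n$ is no restriction.

\paragraph{Trees.}
Trees are finite and rooted, and the root has depth $0$. Every node counts as its own ancestor and its own descendant.

\section{Zielonka Trees of Streett Conditions}
\label{sec:zielonka}

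In this section we recall the Zielonka tree~\cite{Zie98,DJW97} in the form we need. Fix a Streett condition $\calF=\langle G,B\rangle_I$ on a set $Q$ of $n$ states.

Call $X\subseteq Q$ \emph{good} if it violates no pair, and \emph{bad} otherwise. The empty set is good, and a union of good sets is good. So every $X$ has a largest good subset, $\core(X)$. For a good set $A$, let $\Max(A)$ be the family of inclusion-maximal bad subsets of $A$, listed in some fixed order. By maximality,
\begin{equation}
\label{eq:union}
R\cup R'\text{ is good for any two distinct }R,R'\in\Max(A).
\end{equation}

\begin{definition}[Chains]
\label{def:chain}
A \emph{chain} is a sequence $R_1,\dots,R_d$ with $d\ge0$ such that $R_i\in\Max(A_{i-1})$ for all $i$, where $A_0=\core(Q)$ and $A_i=\core(R_i)$. It is a \emph{$q$-chain} if every $R_i$ contains the state $q$. A chain is \emph{maximal} if no longer chain extends it, and a \emph{maximal $q$-chain} is one that no longer $q$-chain extends.
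\end{definition}

Chains correspond to the good nodes of the Zielonka tree, with the empty set admitted as a node.

\begin{example}[Chains]
Let $Q=\{a,b,c,d\}$ with pairs $\langle\{a\},\{b\}\rangle$, $\langle\{b\},\{a\}\rangle$ and $\langle\{c\},\{d\}\rangle$. Then $\Max(Q)$ consists of $\{a,c,d\}$ and $\{b,c,d\}$, both with core $\{c,d\}$, and of $\{a,b,c\}$, with core $\{a,b\}$. Each of the first two can be followed by $\{c\}$, and the third by $\{a\}$ or $\{b\}$. There are four maximal chains.
\end{example}

\begin{lemma}
\label{lem:chains}
If $R\in\Max(A)$ violates pair $i$, then $R=A\setminus B(i)$ and $\core(R)\cap G(i)=\emptyset$. Every chain has length at most $h$, and there are at most $e\cdot k!$ chains.
\end{lemma}

\begin{proof}
The set $A\setminus B(i)$ contains $R$ and violates pair $i$, so it equals $R$. The good set $\core(R)$ misses $B(i)$, so it misses $G(i)$. Hence no later entry of a chain violates pair $i$. Choosing a violated pair for each entry therefore encodes a chain as a sequence over $I$ without repetitions. Such a sequence has length at most $k$, and there are at most $e\cdot k!$ of them. Finally, $A_{i-1}\supsetneq R_i\supsetneq A_i$ bounds the length by $n/2$.
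\end{proof}

\begin{definition}[Profiles]
\label{def:profile}
A \emph{profile} $f$ assigns a $q$-chain $f(q)$ to every $q\in Q$. It is \emph{maximal} if every $f(q)$ is a maximal $q$-chain. Let $\mult(f)=\mult\big((|f(q)|)_{q\in Q}\big)$. Summing over all profiles, we put
\[
Z(\calF)=\sum_f 1,\qquad M(\calF)=\sum_f\mult(f).
\]
\end{definition}

Every profile extends to a maximal one, and a maximal profile extends at most $(h+1)^n\le n^n$ profiles. Hence
\begin{equation}
\label{eq:maximal}
\sum_{f\text{ maximal}}1\ \ge\ n^{-n}Z(\calF),\qquad
\sum_{f\text{ maximal}}\mult(f)\ \ge\ n^{-n}M(\calF).
\end{equation}

\section{Improved Streett Determinization}
\label{sec:construction}

In this section we fix a Streett automaton $\calA=\langle Q,Q_0,\Sigma,\Delta,\calF\rangle$. We first build a deterministic transition system on trees, and then equip it with three acceptance mechanisms.

\subsection{Improvement I: Trees}

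The construction keeps Safra's sweeping and merging~\cite{Saf92}, and has two kinds of nodes. A \emph{witness node} follows runs that stay in a good set $A$. It checks that they leave each member of $\Max(A)$ in turn, over and over. A run that has yet to leave $R\in\Max(A)$ is held in a \emph{waiting node}. If the run stays there forever, it can be accepting only by settling in $\core(R)$, which the children of the waiting node check.

\begin{definition}[Typed Safra Trees]
\label{def:tree}
A \emph{typed Safra tree} is a tree in which every node $v$ is either a witness node or a waiting node, and has a \emph{type} $T(v)\subseteq Q$ and a \emph{label} $L(v)\subseteq T(v)$. The witness children of each node are linearly ordered by age. We require the following.
\begin{enumerate}
\item[(T1)] The root is a waiting node of type $Q$. All other nodes have nonempty labels. The labels of the children of $v$ are pairwise disjoint subsets of $L(v)$.
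\item[(T2)] Every witness child of $v$ has type $\core(T(v))$. A waiting node has no waiting children. The waiting children of a witness node $v$ have distinct types, all in $\Max(T(v))$.
\item[(T3)] The label of a witness node is not covered by the labels of its witness children.
\end{enumerate}
Isomorphic trees are identified.
\end{definition}

The type of a witness node is good, and its witness children have the same type. So the types of the non-root waiting ancestors of any node $v$, read downwards, form a chain $c(v)$. It is a $q$-chain for every $q\in L(v)$.

Let $v$ be a witness node with $\Max(T(v))=\{R^1,\dots,R^m\}$, where possibly $m=0$. The \emph{stage} of $q\in L(v)$ at $v$ is $j$ if $q$ lies in the waiting child of type $R^j$. It is $\infty$ if $q$ lies in a witness child, and $0$ if $q$ lies in no child.

\begin{procedure}[Tree Transformation]
\label{pro:step}
The initial tree is a single root with label $Q_0$. On reading $\sigma$, we compute new labels $L'$ from the old labels $L$. Give the root $r$ the label $L'(r)=\Delta(L(r),\sigma)$ and process it. A node $v$ is processed as follows.
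\begin{enumerate}
\item \emph{Subset Construction and Horizontal Merge.} Let $U=L'(v)\cap\core(T(v))$. For each witness child $u$ of $v$, from oldest to youngest, put $L'(u)=U\cap\Delta(L(u),\sigma)$ and remove these states from $U$.
\item \emph{Sweep} (witness nodes only). For $q\in L'(v)$, let $s(q)$ be the largest old stage at $v$ of a $\sigma$-predecessor of $q$ in $L(v)$. Let
\[
s'(q)=\min\{j\in[1..m]\mid j\ge s(q),\ q\in R^j\},\qquad\min\emptyset=\infty.
\]
For each $j\in[1..m]$, give the waiting child of type $R^j$, created if absent, the new label $\{q\in L'(v)\mid s'(q)=j\}$, and remove these states from $U$.
\item \emph{Vertical Merge} (witness nodes only). If $s'(q)=\infty$ for all $q\in L'(v)$, then $v$ turns \emph{green}. In this case delete all its proper descendants and stop processing $v$.
\item \emph{Expansion.} Create a youngest witness child of $v$ with new label $U$. Delete every child whose new label is empty, together with its descendants. Process each remaining child that was present in the old tree.
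\end{enumerate}
\end{procedure}

Step~1 at the parent ensures $L'(v)\subseteq\Delta(L(v),\sigma)$ for every processed witness node $v$, so $s(q)$ is defined. At such a node, the states handed out in Step~1 are exactly those with $s(q)=\infty$. Hence the children receive disjoint labels, and unless $v$ turns green, the new stage of $q$ is $s'(q)$. New nodes and green nodes are leaves of the new tree, and every other witness node has a waiting child. So the result satisfies (T1)--(T3).

Along the sequence of trees on an infinite word, a node keeps its identity until it is deleted. We call it \emph{permanent} if it is never deleted, and write $L_t(v)$ for its label after $t$ letters.

\begin{lemma}
\label{lem:green}
A word $w$ is in $\scrL(\calA)$ if and only if some permanent witness node turns green infinitely often on $w$.
\end{lemma}

\begin{proof}
($\Leftarrow$). Let the permanent node $v$ turn green at times $t_1<t_2<\cdots$ and at no others. Let $A=T(v)$ and $\Max(A)=\{R^1,\dots,R^m\}$. We claim that for $t_i\le t<t_{i+1}$, every $q\in L_t(v)$ is reached from $L_{t_i}(v)$, over the corresponding factor of $w$, by a finite run that stays in $A$ and visits $A\setminus R^j$ for every $j\in[1..m]$ smaller than the stage of $q$.

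At time $t_i$ all stages are $0$. For the induction step, extend the run of a predecessor of stage $s(q)$, and note that $q\notin R^j$ for all $j\in[1..m]$ with $s(q)\le j<s'(q)$. The same step applies at time $t_{i+1}$, when all $s'(q)$ are $\infty$. Thus every state of $L_{t_{i+1}}(v)$ is reached from $L_{t_i}(v)$ by a run in $A$ that visits every $A\setminus R^j$.

The states of $L_{t_1}(v)$ lie in the label of the root, so they are reachable from $Q_0$ at time $t_1$. K\"onig's lemma now gives a run $\varrho$ on $w$ such that $\Inf(\varrho)$ is contained in $A$ but in no $R^j$. Such a set is good.

($\Rightarrow$). Let $\varrho$ be an accepting run. Say that $v$ \emph{captures} $\varrho$ if $v$ is permanent and $\varrho(t)\in L_t(v)$ for all large $t$. The root captures $\varrho$. Depths are bounded (Lemma~\ref{lem:count} below), so there is a deepest capturing node $v$. Since $\Inf(\varrho)$ is a good subset of $T(v)$, we have $\varrho(t)\in L_t(v)\cap\core(T(v))$ for all large $t$. Suppose that $v$ turns green only finitely often, as is certainly the case if $v$ is a waiting node. From now on consider only times late enough that this membership holds and $v$ no longer turns green.

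Suppose that $\varrho$ is in a witness child of $v$ at some such time. By Step~1 it stays among the witness children and moves only to older ones. This can happen only finitely often, so a child captures $\varrho$, a contradiction.

So $\varrho$ is never in a witness child. Steps~1 and~4 then show that $v$ is not a waiting node. The stage of $\varrho$ at $v$ is finite and nondecreasing, and it is positive after one step. It therefore settles at some $j\in[1..m]$. The waiting child of type $R^j$ is then never deleted and captures $\varrho$, again a contradiction.
\end{proof}

\paragraph{Reduction of Tree Count.}
We cut each tree into at most $n$ downward paths, much like the left spines of~\cite{CZ12}. The \emph{host} of a state $q$ in the label of the root is the deepest node containing $q$. The \emph{profile of a tree} maps such a $q$ to the chain of its host, and every other state to the empty chain.

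\begin{lemma}
\label{lem:count}
Let $f$ be a profile.
\begin{enumerate}
\item A typed Safra tree has depth at most $2n$ and at most $n$ leaves.
\item The witness nodes of a tree with profile $f$ can be partitioned into possibly empty sets $V_q$, $q\in Q$, such that $V_q$ lies on one downward path and $|V_q|\le|f(q)|+1$. In particular there are at most $N$ witness nodes.
\item At most $(30n^2)^n$ trees have profile $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path from the root contains at most $h$ non-root waiting nodes, and hence at most $h+1$ witness nodes with a waiting parent. By (T3), the label shrinks along every edge between two witness nodes, so the path has at most $n-1$ such edges. The depth is thus at most $n+2h\le2n$. Non-root leaves have disjoint nonempty labels. This proves the first claim.

Traverse the tree depth first. At each node, list the states it hosts in a fixed order, then visit its waiting children in the order of their types, and then its witness children from oldest to youngest. This lists the label of the root as $q_1,\dots,q_r$, and every label is an interval of the list. Let $P_i$ be the path from the root to the host of $q_i$, and let $P_0$ consist of the root. The nodes of $P_i$ that lie on no earlier path form a final segment $P_i'$, possibly empty. The rest of $P_i$ is an initial segment of $P_{i-1}$. The segments $P_i'$ partition the non-root nodes.

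If $v\in P_i'$ is a witness node, then $q_i$ is the first listed state of $L(v)$. By (T3) and the order of traversal, $q_i$ lies in no witness child of $v$. So the two kinds of nodes alternate along $P_i'$. Taking for $V_{q_i}$ the witness nodes of $P_i'$ proves the second claim.

Given $f$, we can rebuild the tree by adding $P_1',P_2',\dots$ in turn from the following data:
\begin{itemize}
\item the list $q_1,\dots,q_r$, for which there are at most $(n+1)^n$ choices;
\item for each $i$, the depth of the last node of $P_i$ outside $P_i'$, with at most $2n+1$ choices;
\item for each $i$, whether $P_i'$ is empty and, if not, the kinds of its first and last nodes, with $5$ choices.
\end{itemize}
Indeed, $f(q_i)$ supplies the number and the types of the waiting nodes of $P_i'$, and alternation supplies the witness nodes. Witness siblings are added in order of age, and $q_i$ belongs exactly to the labels on $P_i$. Finally, $5(n+1)(2n+1)\le30n^2$.
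\end{proof}

\subsection{Improvement II: Acceptance}

It remains to express the criterion of Lemma~\ref{lem:green}, or its negation, without much extra information in the states. Arbitrary choices below are resolved by a fixed rule.

\paragraph{Rabin Acceptance.}
We use a variant of the batch naming of~\cite{CZ12}. Deleting all edges between two witness nodes turns a tree into a forest, whose leaves we call \emph{tips}. In the definition of names, ``above'' and ``below'' refer to this forest and include equality. By (T1) and (T3), every non-root tip hosts a state, so there are at most $n$ tips. We give the tips distinct numbers from $[1..n]$. A witness node $v$ \emph{bears the name} $(a,d)\in[1..n]\times[0..h]$ if tip $a$ is below $v$ and $|c(v)|=d$. A node may bear several names. Each name has at most one bearer, because kinds alternate along the paths of the forest.

\begin{Rule}[Numbering of Tips]
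\label{rule:names}
After a tree transformation, do the following for $a=1,\dots,n$ in turn. If there was an old tip $a$ and some node above it survives, let $v_a$ be the deepest such node. If no tip below $v_a$ in the new tree has been numbered yet, give the number $a$ to one of them. At the end, give unused numbers to all remaining tips.
\end{Rule}

A name is \emph{stable} in a transition if the same node bears it before and after. It is \emph{green} if, in addition, that node turns green. A state of the Rabin automaton $\calB$ consists of a tree, a numbering of its tips, and the sets of names that were stable and green in the last transition. Both sets are initially empty. For each of the $N$ names there is a Rabin pair, which requires that the name be green infinitely often and fail to be stable only finitely often.

\paragraph{Parity Acceptance.}
We use Piterman's ordering by age~\cite{Pit07}, applied to witness nodes only.

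\begin{Rule}[Ranks and Priorities]
\label{rule:ranks}
Keep the witness nodes in a list, and call the position of a node its \emph{rank}. In a transition, remove the deleted nodes from the list and append the new ones. Let $i$ be the least old rank of a node that is deleted or turns green. The transition has priority $2i-1$ if this node is deleted and $2i$ if it turns green. If there is no such node, the priority is $2N+1$.
\end{Rule}

A state of the parity automaton $\calP$ consists of a tree, its list, and the priority of the last transition, initially $2N+1$. Since new nodes are leaves, ancestors precede their descendants in the list.

\paragraph{Complementation.}
We use a breakpoint in the manner of Miyano and Hayashi~\cite{MH84}. The B\"uchi automaton $\calC$ follows Procedure~\ref{pro:step}. At a nondeterministically chosen time it enters a second phase, in which it also keeps two sets of nodes $K$ and $O$, initially empty.

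\begin{Rule}[Breakpoints]
\label{rule:break}
The new $K$ consists of the green nodes and all descendants of surviving members of $K$. If $O\ne\emptyset$, the new $O$ consists of all descendants of surviving members of $O$. Otherwise it equals the new $K$. The accepting states are the states of the second phase with $O=\emptyset$.
\end{Rule}

\begin{theorem}[Streett Determinization: Correctness]
\label{thm:correct}
$\scrL(\calB)=\scrL(\calP)=\scrL(\calA)$ and $\scrL(\calC)=\Sigma^\omega\setminus\scrL(\calA)$.
\end{theorem}

\begin{proof}
We compare each acceptance condition with the criterion of Lemma~\ref{lem:green}.

(The automaton $\calB$). A name that is eventually always stable is eventually borne by one permanent node. If the name is green infinitely often, so is the node. Conversely, let $v$ be a permanent witness node, and let $\nu(v)$ be the least number of a tip below $v$. If $\nu(v)=a$ before a transition, then $v_a$ is below $v$. After round $a$ of Rule~\ref{rule:names}, some tip below $v_a$ has a number at most $a$. So $\nu(v)$ never increases, and it settles at some value $a$. From then on the name $(a,|c(v)|)$ is stable, and it is green whenever $v$ turns green.

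(The automaton $\calP$). The rank of a permanent witness node never increases, so it settles at some $i$. After that no node of rank at most $i$ is deleted, and no odd priority below $2i$ occurs. Whenever the node turns green, the priority is at most $2i$. So if it turns green infinitely often, $\calP$ accepts. Conversely, let $2i$ be the least priority that occurs infinitely often. Then eventually no node of rank at most $i$ is deleted. The node of rank $i$ is therefore permanent, and it turns green infinitely often.

(The automaton $\calC$). If a permanent node turns green infinitely often, it enters $K$ during the second phase and stays there. The next refill of $O$, if there is one, puts it into $O$ forever. So no run accepts. Now suppose that every permanent node turns green only finitely often. Trees have bounded size, so there are finitely many permanent nodes. Enter the second phase after the last time one of them turns green. Ancestors of permanent nodes are permanent, so $K$ never contains a permanent node. The finitely many nodes put into $O$ at a refill are eventually deleted with all their descendants. Hence $O$ is empty infinitely often.
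\end{proof}

\section{Complexity}
\label{sec:complexity}

In this section we show that $Z(\calF)$ governs complementation and determinization into Rabin automata, and that $M(\calF)$ governs determinization into parity automata. We then find how large these quantities can be.

\subsection{Upper Bounds}

\begin{theorem}[Streett Determinization: Upper Bounds]
\label{thm:upper}
Let $\calA$ be a Streett automaton with $n$ states and condition $\calF$ of index size $k$. Then there are
\begin{enumerate}
\item an equivalent deterministic Rabin automaton with at most $(5n)^{4n}Z(\calF)$ states and $N$ pairs;
\item an equivalent deterministic parity automaton with at most $(5n)^{4n}M(\calF)$ states and $2N+1$ priorities;
\item a B\"uchi automaton for the complement with at most $(5n)^{4n}Z(\calF)$ states.
\end{enumerate}
Here $N=n(\min(k,\lfloor n/2\rfloor)+1)$.
\end{theorem}

\begin{proof}
We count the reachable states of $\calB$, $\calP$ and $\calC$ that contain a given tree with profile $f$.

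In $\calB$ there are at most $n^n$ numberings. Fix $a$. If $(a,d)$ is stable, then so is every name $(a,d')$ with $d'<d$ that has a bearer in the new tree, because that bearer is above the bearer of $(a,d)$. So the stable names $(a,\cdot)$ are described by a threshold in $[-1..h]$. Green nodes are leaves, so a green name $(a,\cdot)$ can be borne only by tip $a$ itself, which takes one bit to record. The total is at most $n^n(2h+4)^n\le(5n^2)^n$.

In $\calP$ the list orders each set $V_q$ of Lemma~\ref{lem:count} from top to bottom. The number of lists is therefore at most
\[
\mult\big((|f(q)|+1)_{q\in Q}\big)\le N^n\mult(f)\le n^{2n}\mult(f).
\]
There are $2N+1\le(n+1)^2\le4^n$ priorities. The total is at most $(4n^2)^n\mult(f)$.

In $\calC$ the sets $K$ and $O$ are closed under descendants. Such a set is determined by how many ancestors of each leaf it contains. By Lemma~\ref{lem:count}, the total is at most $1+(2n+2)^{2n}\le(17n^2)^n$.

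Now multiply by $(30n^2)^n$, sum over $f$, and use $30\cdot17<5^4$.
\end{proof}

\subsection{Lower Bounds}

Fix any Streett condition $\calF$ on a set $Q$ of $n$ states.

\begin{definition}[Swap Automaton]
\label{def:swap}
The Streett automaton $\calS_\calF$ has states $Q\cup\{\star\}$ and the pairs of $\calF$, so that $\star$ occurs in no pair. Its set $Q_0$ of initial states consists of those $q\in Q$ that have a nonempty $q$-chain. For each $q\in Q$ it has three letters:
\begin{itemize}
\item $\mathsf x_q$ exchanges $q$ and $\star$ and fixes all other states;
\item $\mathsf s_q$ has the transitions $p\to p$ for all $p\in Q$, and $q\to\star$;
\item $\mathsf m_q$ has the transitions $p\to p$ for all $p\in Q$, and $\star\to q$.
\end{itemize}
\end{definition}

For $q\in X\subseteq Q$, let $\tau$ be the concatenation of the words $\mathsf x_p\mathsf x_p$ over $p\in X\setminus\{q\}$. Define the \emph{blocks}
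\[
\must(q,X)=\mathsf x_q\,\tau\,\mathsf x_q,\qquad\may(q,X)=\mathsf s_q\,\tau\,\mathsf m_q.
\]
On either block, a state $p\in Q\setminus\{q\}$ has a unique run. It ends in $p$ and stays within $\{p,\star\}$. On $\must(q,X)$, the unique run from $q$ ends in $q$ and visits exactly $X\cup\{\star\}$. On $\may(q,X)$ there are two runs from $q$: one behaves in this way, and the other stays in $q$. Thus on a concatenation of blocks, every run is back in its initial state at every block boundary. A run $\varrho$ is accepting exactly when $\Inf(\varrho)\cap Q$ is good.

\begin{theorem}[Streett Determinization: Lower Bounds]
\label{thm:lower}
The automaton $\calS_\calF$ has $n+1$ states and $3n$ letters, and the following hold.
\begin{enumerate}
\item Every nondeterministic Streett or B\"uchi automaton for its complement, and every equivalent deterministic Rabin automaton, has at least $n^{-n}Z(\calF)$ states.
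\item Every equivalent deterministic parity automaton has at least $n^{-3n}M(\calF)$ states.
\end{enumerate}
The number of pairs or priorities of these automata is not restricted.
\end{theorem}

\begin{proof}
If $Q_0=\emptyset$, then $Z(\calF)=M(\calF)=1$ and there is nothing to prove. Assume $Q_0\ne\emptyset$. In a maximal profile $f$, the chain $f(q)$ is nonempty exactly when $q\in Q_0$.

(Part 1). For a maximal profile $f$, let $W_f$ be the concatenation, over $q\in Q_0$, of the words
\[
\may(q,R_1)\cdots\may(q,R_{d-1})\,\must(q,R_d),\qquad\text{where }f(q)=R_1,\dots,R_d.
\]
The $R_i$ are nested. So the subsets of $Q$ visited by the runs from $q$ over $W_f$ are exactly $R_1,\dots,R_d$. For a run $\varrho$ from $q$ over $W_f^\omega$, the set $\Inf(\varrho)\cap Q$ is therefore some $R_i$, which is bad. Hence $\calS_\calF$ rejects $W_f^\omega$.

Let $g\ne f$ be another maximal profile, with $f(q)\ne g(q)$. Neither of these chains is a prefix of the other. At their first difference they have distinct entries $R,R'$ of one family $\Max(A)$. Take any concatenation of infinitely many copies of each of $W_f$ and $W_g$. A run from $q$ can visit $R$ in every copy of $W_f$ and $R'$ in every copy of $W_g$. By~\eqref{eq:union}, $\calS_\calF$ accepts this word.

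Let $\calD$ be a Streett automaton for the complement. For each maximal $f$, choose an accepting run $\varrho_f$ of $\calD$ on $W_f^\omega$, and a state $z_f$ that it visits infinitely often between copies of $W_f$. Then $z_f$ is reached on some $W_f^{a}$, and it has a loop on some $W_f^{b}$, $b\ge1$, that visits exactly $\Inf(\varrho_f)$. Suppose $z_f=z_g$ with $f\ne g$. Alternating the two loops gives a run on a word $W_f^a(W_f^bW_g^{b'})^\omega$ that visits exactly $\Inf(\varrho_f)\cup\Inf(\varrho_g)$ infinitely often. Streett conditions are closed under union, so $\calD$ accepts a word of $\scrL(\calS_\calF)$, a contradiction. Thus the states $z_f$ are distinct, and~\eqref{eq:maximal} gives the bound. It also applies to deterministic Rabin automata, since these are Streett automata for the complement.

(Part 2). Here we use only blocks $\must(q,Y)$ with $q\in Q_0$. Call a nonempty set $\Gamma$ of blocks \emph{positive} if the set $\{q\}\cup\bigcup\{Y\mid\must(q,Y)\in\Gamma\}$ is good for some $q\in Q_0$, and \emph{negative} otherwise. An infinite concatenation of blocks is accepted if and only if the blocks used infinitely often form a positive set. Two sets of blocks \emph{conflict} if they have the same sign and their union has the opposite sign.

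Let $\calD$ be an equivalent deterministic parity automaton. Consider only those of its states that are reachable by concatenations of blocks. A \emph{$\Gamma$-component} is a minimal nonempty set of such states that is closed under reading blocks of $\Gamma$. Within it, every state reaches every other by blocks of $\Gamma$. So each of its states has a loop that uses all the blocks of $\Gamma$ and no others. The least priority on such a loop is even exactly when $\Gamma$ is positive.

If $\Gamma$ and $\Gamma'$ conflict, then every $\Gamma$-component is disjoint from every $\Gamma'$-component. Indeed, at a common state the least priorities of the two loops would have the same parity. The least priority of their concatenation would have that parity too, contrary to the sign of $\Gamma\cup\Gamma'$.

For a tuple $X=(X_q)_{q\in Q_0}$ with $q\in X_q\subseteq Q$, let
\[
\Gamma(X)=\{\must(q,Y)\mid q\in Q_0,\ q\in Y\subseteq X_q\}.
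\]
Then $\Gamma(X)$ is positive exactly when some $X_q$ is good, and $\Gamma(X)\cup\Gamma(X')$ is positive exactly when some $X_q\cup X_q'$ is good. We build an auxiliary tree whose vertices are labeled with tuples.
\begin{itemize}
\item The root has the tuple $(Q,\dots,Q)$. It has one child carrying each profile $f$ such that $|f(q)|=1$ for all $q\in Q_0$.
\item A vertex carrying $f$ has the tuple $X^f$ of last entries of the chains $f(q)$. For each $q$ such that $f(q)$ is not a maximal $q$-chain, it has an intermediate child. The tuple of this child is $X^f$ with $X^f_q$ replaced by its core, which contains $q$.
\item For each extension of $f(q)$ to a $q$-chain by one entry, this intermediate vertex has a child carrying the extended profile.
\end{itemize}
The sets $\Gamma(\cdot)$ of any two siblings conflict. Two siblings carrying profiles are negative, and their union is positive by~\eqref{eq:union}. Two intermediate siblings are positive, and the coordinatewise union of their tuples is $X^f$, which is negative.

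The sets $\Gamma(\cdot)$ shrink from parent to child. So we can choose a component for every vertex, from the root downwards, inside the component chosen for its parent. Distinct leaves then have disjoint components. A leaf is specified by a maximal profile $f$ together with an interleaving of the $|f(q)|-1$ extension steps of the states $q\in Q_0$. Since $\sum_q|f(q)|\le n^2$, the number of leaves is
\[
\sum_{f\text{ maximal}}\mult\big((|f(q)|-1)_{q\in Q_0}\big)
\ \ge\ n^{-2n}\sum_{f\text{ maximal}}\mult(f)\ \ge\ n^{-3n}M(\calF).\qedhere
\]
\end{proof}

\subsection{The Worst Case}

Theorems~\ref{thm:upper} and~\ref{thm:lower} reduce the three state complexity problems to counting chains. For a good set $A$ and $x\ge1$, put $\ell_x(A)=1$ if $\Max(A)=\emptyset$, and otherwise
\[
\ell_x(A)=x\sum_{R\in\Max(A)}\ell_x(\core(R)).
\]
Then $\ell_x=\ell_x(\core(Q))$ is the sum of $x^{|c|}$ over all maximal chains $c$. A maximal chain has at most $n$ prefixes, and $\mult(f)\le\prod_qn^{|f(q)|}$. Therefore
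\begin{equation}
\label{eq:ZM}
Z(\calF)\le(n\ell_1)^n,\qquad M(\calF)\le(n\ell_n)^n,\qquad M(\calF)\le n^{nh}Z(\calF).
\end{equation}
Put $\beta=2^{\min(k/n-1,\,0)}$, so that $\beta=1$ for $k\ge n$.

\begin{lemma}[Counting Chains: Arbitrary Index]
\label{lem:lym}
For every Streett condition on $n\ge3$ states,
\[
\ell_1\le\frac{n!\;e^{n/\ln n}}{(\ln n-2\ln\ln n)^n}=\Big((1+o(1))\frac{n}{e\ln n}\Big)^n,
\qquad
\ell_n\le n!\prod_{i=1}^{\lfloor n/2\rfloor}\frac{n}{2i-1}=n^{O(1)}\Big(\frac n{\sqrt e}\Big)^n.
\]
\end{lemma}

\begin{proof}
If $\Max(A)\ne\emptyset$, the LYM inequality gives an $R\in\Max(A)$ with $\ell_x(A)\le x\binom{|A|}{|R|}\ell_x(\core(R))$. Iterating, we obtain a maximal chain $R_1,\dots,R_d$ with
\[
\ell_x\le x^d\prod_{i=1}^d\binom{a_{i-1}}{r_i},\qquad\text{where }a_i=|A_i|,\ r_i=|R_i|.
\]
Here $n\ge a_0>r_1>a_1>\dots>r_d>a_d\ge0$. Let $j_i=a_{i-1}-r_i$. The $i$-th binomial coefficient is the product of the integers in $[r_i+1..a_{i-1}]$, divided by $j_i!$. These intervals are disjoint. The complement $E$ of their union in $[1..n]$ contains $r_1,\dots,r_d$, and has size $u=n-\sum_ij_i\ge d$. Thus
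\begin{equation}
\label{eq:lym}
\ell_x\le\frac{x^d\,n!}{\prod_ij_i!\ \prod_{m\in E}m}.
\end{equation}

Take $x=1$. For every $y>0$ we have $1/j!\le e^y/y^j$. Also $\prod_{m\in E}m\ge u!$. So
\[
\ell_1\le\frac{n!\,e^{yd}}{y^{n-u}\,u!}\le\frac{n!}{y^n}\cdot\frac{(ye^y)^u}{u!}\le\frac{n!}{y^n}\exp(ye^y).
\]
The choice $y=\ln n-2\ln\ln n>0$ gives $ye^y\le n/\ln n$ and proves the first bound.

Take $x=n$. The $r_i$ are positive and differ by at least $2$, so $\prod_{m\in E}m\ge1\cdot3\cdots(2d-1)$. Then~\eqref{eq:lym} gives $\ell_n\le n!\prod_{i\le d}n/(2i-1)$. Since $d\le n/2$, and the factors with $i\le n/2$ exceed $1$, the second bound follows. The asymptotic forms come from Stirling's formula.
\end{proof}

\begin{lemma}[Counting Chains: Small Index]
\label{lem:small}
For every Streett condition on $n$ states with $k$ pairs,
\[
\ell_1\le\beta^n\sqrt{n!}\,\exp\big(4k^{1/3}\sqrt n\big).
\]
\end{lemma}

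\begin{proof}
Let $\kappa=2k^{1/3}\ge2$, and define $\phi(m)=\prod_{i=1}^m(\sqrt i+\kappa)$ and $\psi(m)=2^{-m}\phi(m)$. For $m\ge0$ both are nondecreasing and at least $1$. Put $\phi(-1)=\psi(-1)=0$. For $m\ge2$ we have $\kappa\phi(m-3)\le\phi(m-2)$ and $(\sqrt m+\kappa)(\sqrt{m-1}+\kappa)\ge m+\kappa^2$. Since $\kappa^3=8k$, this gives
\begin{equation}
\label{eq:phi}
m\,\phi(m-2)+8k\,\phi(m-3)\le\phi(m),\qquad
\tfrac m4\,\psi(m-2)+k\,\psi(m-3)\le\psi(m).
\end{equation}
The second inequality is the first divided by $2^m$.

Call pair $i$ \emph{live} in $A$ if $(G(i)\cap A)\setminus B(i)\ne\emptyset$, and let $\lambda(A)$ be the number of live pairs. A pair that is not live in $A$ is not live in any subset of $A$. We prove by induction on $m=|A|$ that every good set $A$ satisfies
\begin{equation}
\label{eq:induction}
\ell_1(A)\le\phi(m)\qquad\text{and}\qquad\ell_1(A)\le2^{\lambda(A)}\psi(m).
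\end{equation}
This suffices, because $\lambda(A)\le k$ and $\phi(n)\le\sqrt{n!}\exp(\kappa\sum_{i\le n}i^{-1/2})\le\sqrt{n!}\exp(2\kappa\sqrt n)$.

If $\Max(A)=\emptyset$, both claims are clear. Otherwise $m\ge2$. Call $R\in\Max(A)$ \emph{tight} if $|\core(R)|=m-2$. Then $R=A\setminus\{b\}$ and $\core(R)=A\setminus\{b,g\}$, and we represent $R$ by an arc $b\to g$. Each $b$ has at most one outgoing arc, so there are at most $m$ tight sets. By Lemma~\ref{lem:chains} there are at most $k$ other members of $\Max(A)$, and their cores have size at most $m-3$. The first claim of~\eqref{eq:induction} now follows from~\eqref{eq:phi}.

Suppose $b\to g\to g'$. The good set $A\setminus\{b,g\}$ lies in $A\setminus\{g\}$, hence in its core $A\setminus\{g,g'\}$. So $g'=b$. It follows that each connected component formed by the arcs is a $2$-cycle or a star whose arcs all enter the center. There are at most $m/2$ components.

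With each arc $b\to g$ associate a pair $i$ violated by $A\setminus\{b\}$. By Lemma~\ref{lem:chains}, distinct arcs get distinct pairs, and $(G(i)\cap A)\setminus B(i)=\{g\}$. In a component with $s$ arcs, the two endpoints of any arc include the heads of all $s$ arcs. Removing these endpoints therefore lowers $\lambda$ by at least $s$. As $s2^{-s}\le1/2$,
\[
\sum_{R\text{ tight}}2^{\lambda(\core(R))}\le\frac m4\,2^{\lambda(A)}.
\]
The second claim of~\eqref{eq:induction} now follows from the induction hypothesis and~\eqref{eq:phi}.
\end{proof}

The next two lemmas give conditions that attain these bounds. They use $n-1$ states, which leaves room for $\star$.

\begin{lemma}[Couple Conditions]
\label{lem:couples}
For $n\ge3$ and every $k$ there is a Streett condition $\calF$ on $n-1$ states with at most $k$ pairs such that
\[
Z(\calF)\ge\gamma^n\,2^{-O(n\lg n)},\qquad M(\calF)\ge(\gamma n^h)^n\,2^{-O(n\lg n)},
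\]
where $\gamma=k!$ if $k\le n/2$, and $\gamma=\beta^n(n/e)^{n/2}$ if $k\ge n/2$.
\end{lemma}

\begin{proof}
Let $m=\min(k,\lfloor(n-1)/2\rfloor)$ and $s=\min(k,2m)-m$. Choose $m$ disjoint couples of states $\{g_i,b_i\}$. Take the pairs $\langle\{g_i\},\{b_i\}\rangle$ for $i\le m$, and also $\langle\{b_i\},\{g_i\}\rangle$ for $i\le s$.

Any set $A$ obtained from the state set by removing whole couples is good. If couple $i$ is still present, then $A\setminus\{b_i\}$ belongs to $\Max(A)$ and has core $A\setminus\{g_i,b_i\}$. For $i\le s$ the same holds for $A\setminus\{g_i\}$. Given a state $q$, we may remove $m-1$ couples that avoid $q$ in any order. This gives at least $(m-1)!\,2^{s-1}$ different $q$-chains of length $m-1$.

If $k\le n/2$, then $m\ge k-1$. If $k\ge n/2$, then $m=n/2-O(1)$ and $s=\min(k,n)-n/2\pm O(1)$. In both cases $(m-1)!\,2^{s-1}\ge\gamma\,n^{-O(1)}$. As $\gamma\le n^n$, at least $\gamma^n2^{-O(n\lg n)}$ profiles consist of $n-1$ chains of length $m-1$. Each of them has
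\[
\mult(f)\ge(n-1)^{(n-1)(m-1)}/(em)^{n-1}=n^{nh}\,2^{-O(n\lg n)}.
\]
This follows from~\eqref{eq:mult} if $m>1$, and is trivial if $m=1$.
\end{proof}

\begin{lemma}[Threshold Conditions]
\label{lem:threshold}
There are Streett conditions $\calF$ on $n-1$ states with
\[
Z(\calF)\ge\Big((1-o(1))\frac{n}{e\ln n}\Big)^{n^2}.
\]
\end{lemma}

\begin{proof}
The idea is to force one state out after every $j$ freely chosen ones. A state $q$ that is forced out early has few $q$-chains, so we provide two disjoint supplies of forced states.

Let $n$ be large, $j=\lceil\ln n\rceil$ and $d=\lfloor(n-3)/(j+1)\rfloor$. In a set $Q$ of $n-1$ states, choose states $p_1,p_2$ and a set $W$ of $(j+1)d$ further states. Choose disjoint subsets $Y_1,Y_2$ of $W$, with $Y_t=\{y_{t,1},\dots,y_{t,d}\}$, and put $X_t=W\setminus Y_t$. Thus $|X_t|=jd$. The pairs are
\[
\langle\{y_{t,i}\},\ S\cup\{p_t\}\rangle\qquad\text{for }t\in\{1,2\},\ i\in[1..d],\ S\subseteq X_t,\ |S|=ij.
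\]
Fix $t$ and an ordered partition $S_1,\dots,S_d$ of $X_t$ into sets of size $j$. Put
\[
A_0=Q,\qquad R_i=A_{i-1}\setminus(S_i\cup\{p_t\}),\qquad A_i=R_i\setminus\{y_{t,i}\}.
\]
Consider a set $P$ with $A_i\subseteq P\subseteq A_{i-1}$. It contains $p_{3-t}$ and none of $y_{t,1},\dots,y_{t,i-1}$, and $X_t\setminus P\subseteq S_1\cup\dots\cup S_i$. So the only pair that $P$ can violate is $\langle\{y_{t,i}\},S_1\cup\dots\cup S_i\cup\{p_t\}\rangle$. It does so exactly when $P=R_i$. Therefore $A_{i-1}$ is good, $R_i\in\Max(A_{i-1})$ and $A_i=\core(R_i)$. Hence $R_1,\dots,R_d$ is a chain.

Given $q\in Q$, choose $t$ with $q\notin Y_t\cup\{p_t\}$. At least a $1/d$ fraction of the ordered partitions have $q\notin S_1\cup\dots\cup S_{d-1}$, and these give distinct $q$-chains $R_1,\dots,R_{d-1}$. We have $d=(1+o(1))n/\ln n$ and $jd=n-d-O(\ln n)$. By~\eqref{eq:mult}, the natural logarithm of the number of $q$-chains is at least
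\[
jd\ln d-d\ln(ej)-\ln d=n\ln d-d\ln d-o(n)=n\big(\ln n-\ln\ln n-1-o(1)\big).
\]
Multiplying over the $n-1$ states $q$ proves the lemma.
\end{proof}

Consider all Streett automata with $n$ states and at most $k$ pairs. Let $\Rab(n,k)$ and $\Par(n,k)$ be the worst-case state sizes of the smallest equivalent deterministic Rabin and parity automata. Let $\Comp(n,k)$ be the worst-case state size of the smallest B\"uchi automaton for the complement.

\begin{theorem}[Streett Determinization: Complexity]
\label{thm:worst}
Let $n\to\infty$ and $\beta=2^{\min(k/n-1,\,0)}$.
\begin{enumerate}
\item For unrestricted index size $(k=2^n)$, both $\Rab(n,k)$ and $\Comp(n,k)$ are
\[
\Big((1+o(1))\frac{n}{e\ln n}\Big)^{n^2}.
\]
\item For $n/2\le k=o(n^{3/2})$, both are $\big((\beta+o(1))\sqrt{n/e}\,\big)^{n^2}$.
\item For $k\le n/2$, both are $(k!)^n\,2^{\pm O(n\lg n)}$, and $\Par(n,k)=(k!\,n^k)^n\,2^{\pm O(n\lg n)}$.
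\item For $n/2\le k\le n$, we have $\Par(n,k)=\big((\beta+o(1))\,n/\sqrt e\big)^{n^2}$.
\item For $k\ge n$, we have $\Par(n,k)=(n/\sqrt e)^{n^2}\,2^{\pm O(n\lg n)}$.
\end{enumerate}
The upper bounds are achieved with $O(n\min(n,k))$ pairs or priorities. The lower bounds hold for any number of pairs or priorities, over alphabets of fewer than $3n$ letters.
\end{theorem}

\begin{proof}
For the upper bounds, apply Theorem~\ref{thm:upper} and~\eqref{eq:ZM}. Parts~1 and~5 then follow from Lemma~\ref{lem:lym}. Parts~2 and~4 follow from Lemma~\ref{lem:small}, since $k^{1/3}\sqrt n=o(n)$ and $h=\lfloor n/2\rfloor$ in these ranges. Part~3 follows from Lemma~\ref{lem:chains}, which gives $Z(\calF)\le(e\cdot k!)^n$.

For the lower bounds, apply Theorem~\ref{thm:lower} to a condition on $n-1$ states. Use Lemma~\ref{lem:threshold} for Part~1 and Lemma~\ref{lem:couples} for the other parts.
\end{proof}

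\section{Concluding Remarks}
\label{sec:conclusion}

We have reduced the cost of Streett determinization and proved matching lower bounds. Figure~\ref{fig:summary} compares the results with the earlier upper bounds. In its first row, the gain from $k^k$ to $k!$ needs only a closer count of index sequences, and the main contribution is the lower bound.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
Output & Index size & Earlier upper bound~\cite{CZ12,TWD20} & Tight bound\\ \hline
Rabin & $k\le n/2$ & $k^{nk}$ & $(k!)^n$\\
 & $n\le k=o(n^{3/2})$ & $(n/e)^{n^2}$ & $((1+o(1))\,n/e)^{n^2/2}$\\
 & unrestricted & $(n/e)^{n^2}$ & $((1+o(1))\,n/(e\ln n))^{n^2}$\\ \hline
Parity & $k\le n/2$ & $(k!\,n^k)^n\,k^{nk}$ & $(k!\,n^k)^n$\\
 & $k\ge n$ & $n^{(3+o(1))n^2}$ & $(n/\sqrt e)^{n^2}$\\ \hline
\end{tabular}
\caption{State complexity of Streett determinization, with factors $2^{\pm O(n\lg n)}$ omitted. The tight bounds for Rabin output are also tight for complementation.}
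\label{fig:summary}
\end{figure}

The agreement between complementation and determinization observed in~\cite{CZ12} holds for each Streett condition separately. Up to a factor $2^{O(n\lg n)}$ and one spare state, both operations need $Z(\calF)$ states on the hardest transition structure, because both must remember one chain for each state. The agreement does depend on Rabin acceptance. For $n\le k=o(n^{3/2})$, a deterministic parity automaton needs $\Comp(n,k)^{2+o(1)}$ states in the worst case.

Three questions remain. First, we have not determined the largest value of $Z(\calF)$ when the index size is restricted to lie between $n^{3/2}$ and $2^n$. Over this range the leading constant in the exponent $n^2\lg n$ rises from $1/2$ to $1$. Second, we have not optimized the factor $2^{O(n\lg n)}$, which dominates when $k$ is very small. Third, our lower bounds use alphabets of linear size, and we do not know whether the same constants hold over a fixed alphabet.

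\end{document}
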